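\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcsinh}{arcsinh}
\begin{document}
\begin{center}
{\Large\bf Exact Noncompact MQCD-like Membrane Instantons\\[3pt] and their Heat Kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the supersymmetric three-fold of Witten's $SU(2)$ domain wall in MQCD, for every nonzero value of the constant $\zeta$ in the vacuum curves, and analyse the heat kernels of an $M2$-brane wrapped on it. The three-fold is a complete, embedded, real-analytic associative solid torus; so far only formal series were available. Belani, Kaura and Misra studied the lowest Seeley-de Witt coefficients of this instanton up to ${\cal O}(\zeta^2)$ on an approximate embedding. On the exact one, the eta density vanishes at every point for all proper times, and the Laplace-type operator left uncancelled in their work is cancelled exactly by half of the fermions. The only surviving ultraviolet divergence is linear, with density proportional to the square of the second fundamental form, and we prove that no common local rescaling of the operators removes it. For the operators of the membrane action, the proposed match between the Dirac-type operator and the other Laplace-type operator therefore fails, and we give the exact identity that replaces it.
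\end{abstract}

\section{Introduction}

In $M$-theory on a manifold with a torsion-free $G_2$-structure, Euclidean $M2$-branes wrapped on associative three-folds contribute to the superpotential \cite{BBS,HM}. Each contribution contains a ratio of determinants of two Laplace-type operators, $\cO_1$ and $\cO_2$, and a Dirac-type operator $\cO_3$. For a closed three-fold, Harvey and Moore \cite{HM} related the modulus of this ratio to the Ray-Singer torsion. One-loop determinants of compact membranes in backgrounds with flux have recently been obtained from index theory and localization \cite{Kur,BGPS}.

Belani, Kaura and Misra \cite{BKM} considered a noncompact instanton, wrapped on the three-fold that describes a domain wall in MQCD \cite{Witten}. Working up to ${\cal O}(\zeta^2)$, where $\zeta$ is the constant in the vacuum curves, they found that the lowest eta-function coefficients vanish, and they reported a match between the lowest zeta-function coefficients of $\cO_1$ and $\cO_3^2$. They conjectured that $\ln\det\cO_3/\ln\det\cO_1=1/2$, and they left $\det\cO_2$ uncancelled.

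The obstacle to an exact treatment is that the three-fold itself has not been available. Witten \cite{Witten} proposed it and gave its boundary conditions. For $SU(2)$, Volovich \cite{Vol1,Vol2} and Kaplunovsky, Sonnenschein and Yankielowicz \cite{KSY} reduced the problem to a single nonlinear equation. They did not solve the boundary value problem, and \cite{Vol2} gives only a formal series. The small-$\zeta$ embedding used in \cite{BKM} comes from such a series and, as we shall see, violates the associativity condition at order $\zeta$. The closest existence theorem known to us is that of Habibi Esfahani and Li \cite{EL}, who construct circle-invariant associatives from a Monge-Amp\`ere equation on a convex polygon. Their circle acts only on a hyperk\"ahler factor and their ends have compact cross-sections, so the wall is not covered.

In this paper we prove that the $SU(2)$ wall exists for every $\zeta\neq0$. To our knowledge this is the first existence proof for a BPS domain wall in MQCD. We then study the fluctuations about it without expanding in $\zeta$. A reflection symmetry makes the whole eta density vanish. The operator $\cO_2$ cancels exactly, by the mechanism of \cite{HM,McL}. What remains is governed by the curvature of the three-fold, and its behaviour far from the wall prevents a match between $\cO_1$ and $\cO_3^2$, whatever common weight is put on the operators.

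The paper is arranged as follows. Section {\bf 2} recalls the determinants and the heat kernel densities attached to them. Section {\bf 3} recalls how the Dirac-type operator splits on an associative three-fold. The new results are in section {\bf 4}, where the three-fold is constructed, and in section {\bf 5}, where its heat kernels are analysed. Section {\bf 6} lists what remains open.

\section{Determinants in the Membrane Instanton Superpotential}

Let $X$ be a flat seven-fold with calibration $\Phi$, and let $S\subset X$ be associative, so that $\Phi|_S$ is the volume form of the induced metric $g$. We write $N$ for the normal bundle of $S$, $\II$ for its second fundamental form and $R$ for its scalar curvature. Up to zero modes and supergravity determinants, an $M2$-brane on $S\subset\R^4\times X$ contributes \cite{HM,AM}
\begin{equation}\label{W}
\Delta W=e^{\,i\int C_3-{\rm vol}(S)/l_{11}^3}\sqrt{\frac{\det\cO_3}{\det\cO_1\,\det\cO_2}}\,.
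\end{equation}
We take the operators from the quadratic membrane action of \cite{HM}. The fluctuations along $\R^4$ and along $N$ give
\begin{equation}\label{ops}
\cO_1=\Delta_0\otimes{\bf 1}_4,\qquad
\cO_2=\nabla^*\nabla-{\cal B},\qquad
{\cal B}\nu=\sum_{i,j}\langle\II_{ij},\nu\rangle\,\II_{ij},
\end{equation}
where $\Delta_j\geq0$ is the Hodge Laplacian on $j$-forms. The operator $\cO_3$ is the Dirac operator of the rank 16 spinor bundle ${\bf S}(TS)\otimes{\bf S}^-(\R^4\oplus N)$. Since $S$ is minimal and $X$ is flat, the Gauss equation gives
\begin{equation}\label{gauss}
R=-|\II|^2=-\tr{\cal B}.
\end{equation}

Our three-fold will have infinite volume, so we work with densities. If $S$ is complete, an operator of Dirac type and its square are essentially self-adjoint on compactly supported sections \cite{Ch}. By the next section this covers all the operators above, so their heat kernels are unambiguous. Let $H(A)=\tr e^{-\tau A}(x,x)$, where $\tau>0$ is the proper time, and put
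\begin{equation}\label{dens}
\Theta=H(\cO_1)+H(\cO_2)-\tfrac12H(\cO_3^2),\qquad
{\cal E}=\tr\big(\cO_3e^{-\tau\cO_3^2}\big)(x,x).
\end{equation}
In proper time regularization, the logarithm of the modulus of the square root in (\ref{W}) is $\frac12\int\frac{d\tau}{\tau}\int_S\Theta$. The eta function, which governs its phase, is a Mellin transform of $\int_S{\cal E}$.

For $A=\nabla^*\nabla-E$, with bundle curvature $\Omega_{ij}$, one has $H(A)\sim(4\pi\tau)^{-3/2}\sum_{j\geq0}b_j(A)\tau^j$ as $\tau\to0$. Here $b_0$ is the rank, and \cite{Gilkey}
\begin{align}
b_1&=\tr\big(\tfrac16R+E\big),\nonumber\\
b_2&=\tfrac1{360}\tr\big(60\nabla^2E+60RE+180E^2+30\Omega_{ij}\Omega_{ij}\label{bj}\\
&\qquad\qquad+12\nabla^2R+5R^2-2|{\rm Ric}|^2+2|{\rm Riem}|^2\big).\nonumber
\end{align}

\section{The Dirac-type Operator on Associative Three-Folds}

The material of this section is due to McLean \cite{McL} and to Harvey and Moore \cite{HM}. On an associative three-fold one chiral spin bundle of $N$, say ${\bf S}^-(N)$, is isomorphic to ${\bf S}(TS)$ as a bundle with connection. Hence
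$${\bf S}(TS)\otimes{\bf S}^-(N)=(\Lambda^0\oplus\Lambda^1)\otimes\C,\qquad
{\bf S}(TS)\otimes{\bf S}^+(N)=N\otimes\C .$$
The bundle ${\bf S}^-(\R^4\oplus N)$ consists of two copies of ${\bf S}^-(N)$ and two copies of ${\bf S}^+(N)$. Up to the signs of the blocks, which will not matter,
\begin{equation}\label{split}
\cO_3=D_T\oplus D_T\oplus D_N\oplus D_N,
\end{equation}
where
\begin{equation}\label{blocks}
D_T(f,\alpha)=(d^*\alpha,\;df+*d\alpha),\qquad D_N\nu=\sum_ie_i\times\nabla_{e_i}\nu .
\end{equation}
Here $e_i$ is an orthonormal frame of $TS$, and the cross product is defined by $\langle x_1\times x_2,x_3\rangle=\Phi(x_1,x_2,x_3)$. The squares are
\begin{equation}\label{squares}
D_T^2=\Delta_0\oplus\Delta_1,\qquad D_N^2=\cO_2 .
\end{equation}
The first identity follows from $d^2=0$. The second is McLean's second variation formula; for its form as an identity of differential operators see \cite{Gayet}. It requires $S$ to be exactly associative, so it cannot be applied to an approximate embedding.

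\section{The Exact MQCD Supersymmetric Three-Fold}

Let $X=\R\times\C^2\times(\C/i\pi{\bf Z})$, with coordinates $(z,v,w,\sigma)$, the flat metric, and
$$\Phi=dz\wedge\tfrac i2(dv\wedge d\bar v+dw\wedge d\bar w+d\sigma\wedge d\bar\sigma)+{\rm Im}(dv\wedge dw\wedge d\sigma).$$
With $t=\zeta e^{-2\sigma}$, the two vacua of $SU(2)$ MQCD are the curves
\begin{equation}\label{vac}
\Sigma_\pm:\qquad vw=\pm\zeta,\qquad t=v^2 .
\end{equation}
We have rotated $w$ to make $\zeta>0$. We have also chosen the unit of length so that the $M$-theory circle has length $\pi$; another radius amounts to another value of $\zeta$. The form $\Phi$ and the curves are invariant under Witten's circle action
\begin{equation}\label{U1}
(v,w,\sigma)\to(e^{iy}v,\;e^{-iy}w,\;\sigma-iy),\qquad y\in\R/2\pi{\bf Z}.
\end{equation}

The result of this section is the following. {\it For every $\zeta>0$ there is a properly embedded, real-analytic associative three-fold $S\subset X$ without boundary, invariant under (\ref{U1}) and under complex conjugation of $(v,w,\sigma)$, such that:
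\begin{itemize}
\item[(i)] $S$ is diffeomorphic to $\R^2\times S^1$ and meets $v=w=0$ in exactly one circle;
\item[(ii)] as $z_0\to\pm\infty$, the translate of $S$ by $-z_0$ along $z$ converges smoothly on compact sets to $\R\times\Sigma_\pm$;
\item[(iii)] $|vw|\leq\zeta$ on $S$, $\sigma$ is bounded where $v$ and $w$ are, and uniformly in $z$
\begin{align*}
t&=v^2\big(1+O(|v|^{-1})\big)&&\mbox{as }|v|\to\infty,\\
t&=\zeta^2w^{-2}\big(1+O(|w|^{-1})\big)&&\mbox{as }|w|\to\infty .
\end{align*}
\end{itemize}}
\noindent The proof has six steps. The letter $C$ denotes positive constants that depend only on $\zeta$.

\medskip\noindent{\it Step 1: reduction to one equation.}
Let $\Pi\cong\R^4$ be the slice on which $(v,w,\sigma)=(a,b,c)$ is real, and put
\begin{equation}\label{pq}
p=ab,\qquad q=\tfrac12(a^2-b^2),\qquad \rho=a^2+b^2=2\sqrt{p^2+q^2},\qquad\mu=q-c .
\end{equation}
Then $(z,\mu,a,b)$ are global coordinates on $\Pi$. We look for $S$ as the orbit of a surface $\Gamma\subset\Pi$. For ${\bf m}\in\R^3$ define the self-dual form
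$$\varpi_{\bf m}=dz\wedge(m_1da+m_2db+m_3dc)+m_1\,db\wedge dc+m_2\,dc\wedge da+m_3\,da\wedge db .$$
Along $\Pi$ the generator of (\ref{U1}) is $i{\bf k}$, with ${\bf k}=(a,-b,-1)$. It is orthogonal to $\Pi$, and its contraction with $\Phi$ restricts to $\varpi_{\bf k}$. For any orthonormal pair $e_1,e_2$ in $\Pi$, the linear function ${\bf m}\mapsto\varpi_{\bf m}(e_1,e_2)$ has norm one. The orbit of $\Gamma$ is therefore associative, for one of its orientations, exactly when $\varpi_{\bf m}|_\Gamma=0$ for all ${\bf m}\perp{\bf k}$. Where $\rho>0$ it suffices to take ${\bf m}=(b,a,0)$ and ${\bf m}=(a,-b,\rho)$, which gives
$$dz\wedge dp+dc\wedge dq=0,\qquad dz\wedge(dq+\rho\,dc)-dp\wedge d\mu=0 .$$
If $p$ and $q$ are functions of $(z,\mu)$, these conditions read
\begin{equation}\label{first}
p_\mu+q_z=0,\qquad p_z=(1+\rho)q_\mu-\rho .
\end{equation}
They are solved by $p=-u_z$, $q=u_\mu$, provided that
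\begin{equation}\label{pde}
u_{zz}+(1+\rho)u_{\mu\mu}=\rho,\qquad\rho=2|\nabla u| .
\end{equation}
Up to normalization this is equation (84) of \cite{Vol2}.

Let $U(\mu)$ be the even function with $U(0)=0$ and
\begin{equation}\label{Udef}
\mu=U'+\tfrac12\arcsinh(U'/\zeta).
\end{equation}
With $\rho_0=2\sqrt{\zeta^2+U'^2}$ and $\delta=2\zeta/(1+2\zeta)$ we have
\begin{equation}\label{Uprop}
U''=\frac{\rho_0}{1+\rho_0}\in[\delta,1),\qquad\mbox{so that}\quad\delta\mu\leq U'\leq\mu\quad\mbox{for }\mu\geq0 .
\end{equation}
Thus $u=U\mp\zeta z$ solves (\ref{pde}). On these solutions $a^2=q+\sqrt{q^2+\zeta^2}=\zeta e^{-2c}$, so they describe $\R\times\Sigma_\pm$.

For the embedding of \cite{BKM}, $p$ is $\zeta$ times a nonconstant function of $z$, while $q$ agrees with the $\zeta=0$ vacuum up to ${\cal O}(\zeta^2)$. In the second equation of (\ref{first}) the left side is then of order $\zeta$ and the right side of order $\zeta^2$. This is the failure of associativity mentioned in the introduction.

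\medskip\noindent{\it Step 2: solutions on rectangles.}
Set $\kappa=(4+\zeta^2)/\delta^2$ and $\mu_1=\zeta\sqrt\kappa/\delta$. For $T>\sqrt{\mu_1}$ let
$$B_T=\{|z|<T,\ |\mu|<T^2\},\qquad M=2(\zeta+T^2+\zeta\sqrt\kappa),$$
and consider the truncated operator
$$Q[u]=u_{zz}+(1+\tilde\rho)u_{\mu\mu}-\tilde\rho,\qquad\tilde\rho=\min(2|\nabla u|,M).$$
The constant $M$ is so large that $\tilde\rho=\rho$ in $B_T$ for all the explicit functions used below. Writing $u=U+h$, we get
\begin{equation}\label{Qh}
Q[U+h]=h_{zz}+(1+\tilde\rho)h_{\mu\mu}+\frac{\rho_0-\tilde\rho}{1+\rho_0}.
\end{equation}

The operator $Q$ obeys a comparison principle on bounded domains: if $Q[u_1]\geq0\geq Q[u_2]$ inside and $u_1\leq u_2$ on the boundary, then $u_1\leq u_2$ inside. Indeed, with $f=u_1-u_2$,
$$Q[u_1]-Q[u_2]=f_{zz}+(1+\tilde\rho_1)f_{\mu\mu}+(\partial_\mu^2u_2-1)(\tilde\rho_1-\tilde\rho_2),$$
and $|\tilde\rho_1-\tilde\rho_2|\leq2|\nabla f|$, so the strong maximum principle applies to $f$.

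On a bounded plane domain with the exterior sphere property, a uniformly elliptic quasilinear equation with H\"older coefficients and bounded inhomogeneous term has a classical solution for any continuous boundary values (\cite{GT}, Theorem 12.5). So there is $u=U+h\in C^2(B_T)\cap C(\overline{B_T})$ with
$$Q[u]=0\quad\mbox{in }B_T,\qquad h=-\zeta|z|\quad\mbox{on }\partial B_T .$$
It is unique by comparison, and hence even in $z$ and in $\mu$. Since $Q[U\pm\zeta z]=0$ and $Q[U-\zeta T]\geq0$, comparison gives
\begin{equation}\label{C0}
-\zeta T\leq h\leq-\zeta|z| .
\end{equation}

We now use the invariance of $Q$ under translations; let $s>0$ be small. By (\ref{C0}) and the boundary values, $|u(z+s,\mu)-u(z,\mu)|\leq\zeta s$ on the boundary of $B_T\cap\{z<T-s\}$, and hence inside. In the same way
\begin{align*}
u(z+s,\mu)&\leq u(z,\mu)&&\mbox{on }B_T\cap\{-s/2<z<T-s\},\\
u(z,\mu+s)&\geq u(z,\mu)&&\mbox{on }B_T\cap\{-s/2<\mu<T^2-s\}.
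\end{align*}
In both cases there is equality on the side at $-s/2$ by evenness, the inequality holds on the opposite side by (\ref{C0}), and it holds on the other two sides by the boundary values. Letting $s\to0$,
\begin{equation}\label{signs}
|u_z|\leq\zeta,\qquad z\,u_z\leq0,\qquad\mu\,u_\mu\geq0 .
\end{equation}

\medskip\noindent{\it Step 3: a bound independent of $T$.}
The lower bound in (\ref{C0}) is lost as $T\to\infty$, so we estimate differences of $h$ instead. Fix $|z_0|<T$ and, for $\mu\geq0$, put $r=\sqrt{(z-z_0)^2+\kappa(1+\mu)}$. By (\ref{Qh}),
\begin{equation}\label{Qbar}
Q[U\pm\zeta r]=\pm\frac{\zeta\kappa}{r^3}\Big(1+\mu-\frac\kappa4(1+\rho)\Big)+\frac{\rho_0-\rho}{1+\rho_0},
\end{equation}
where $\rho$ is evaluated on $U\pm\zeta r$. As $\kappa\geq\kappa\delta\geq4$, the bracket is nonpositive whenever $\rho\geq\delta\mu$.

For the upper sign,
$$\tfrac14(\rho^2-\rho_0^2)=\frac{\zeta\kappa}{r^2}\Big(rU'+\frac{\zeta\kappa}4-\zeta(1+\mu)\Big)\geq0,$$
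because $rU'\geq\sqrt\kappa\,\delta\mu\geq\zeta\mu$. So $\rho\geq\rho_0\geq\delta\mu$, and $Q[U+\zeta r]\leq0$ for $\mu>0$. For the lower sign and $\mu\geq\mu_1$ we have $0<\zeta r_\mu\leq\zeta\sqrt\kappa/2\leq U'/2$. So $\delta\mu\leq U'\leq\rho\leq\rho_0$, and $Q[U-\zeta r]\geq0$ for $\mu>\mu_1$.

On the boundary of $B_T\cap\{\mu>0\}$ we have $h-h(z_0,0)\leq\zeta r$. On $\mu=0$ this follows from (\ref{signs}). By (\ref{C0}), the left side is at most $0$ on $z=\pm T$, and at most $\zeta T\leq\zeta r$ on $\mu=T^2$.

On the boundary of $B_T\cap\{\mu>\mu_1\}$ we have $h-h(z_0,\mu_1)\geq-\zeta r$. On $\mu=\mu_1$ this follows from (\ref{signs}). On the other three sides, (\ref{C0}) shows that the left side is at least $-\zeta|z|+\zeta|z_0|\geq-\zeta|z-z_0|$.

By comparison both inequalities hold inside, and we evaluate them at $z=z_0$. For $0\leq\mu\leq\mu_1$, (\ref{signs}) also gives $h(z_0,\mu)\geq h(z_0,0)-U(\mu_1)$. Since $z_0$ was arbitrary and $h$ is even in $\mu$,
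\begin{equation}\label{osc}
|h(z,\mu)-h(z,0)|\leq C\sqrt{1+|\mu|}\qquad\mbox{in }B_T .
\end{equation}

\medskip\noindent{\it Step 4: a gradient estimate and the limit $T\to\infty$.}
We use Kruzhkov's device of doubling one variable \cite{Kru}. Suppose that on a box $|z-z_0|\leq l$, $|\mu-\mu_0|\leq d$ a $C^2$ function $h$ satisfies
$$h_{zz}+Ah_{\mu\mu}=f,\qquad A\geq A_0>0,\qquad|f|\leq FA,\qquad|h(z,\mu)-h(z,\mu')|\leq\omega,$$
with constants $A_0,F,\omega$. We claim that
\begin{equation}\label{kru}
|h_\mu(z_0,\mu_0)|\leq d\Big(F+\frac{2\omega}{d^2}+\frac{\omega}{A_0l^2}\Big).
\end{equation}
To see this take $z_0=\mu_0=0$, and let $2\lambda$ be any number larger than the bracket. On the prism $|z|\leq l$, $-d\leq\mu'\leq\mu\leq d$, put
$$G=h(z,\mu)-h(z,\mu')-\omega\Big(\frac{z^2}{l^2}+\frac{\mu^2+\mu'^2}{d^2}\Big)-\lambda(\mu-\mu')(2d-\mu+\mu').$$
Then $G\leq0$ on the boundary of the prism. With $A=A(z,\mu)$ and $A'=A(z,\mu')$,
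$$G_{zz}+AG_{\mu\mu}+A'G_{\mu'\mu'}\geq(A+A')\Big(2\lambda-F-\frac{2\omega}{d^2}-\frac\omega{A_0l^2}\Big)>0 .$$
So $G$ has no interior maximum, and $G\leq0$. Setting $z=\mu'=0$ and letting $\mu\to0$ gives $h_\mu(0,0)\leq2\lambda d$. The same holds for $-h$, which proves (\ref{kru}).

By (\ref{Qh}), our function $h$ has
\begin{equation}\label{fA}
A=1+\tilde\rho,\qquad\frac fA=\frac1{1+\rho_0}-\frac1{1+\tilde\rho}.
\end{equation}
We first take $l=d=A_0=F=1$. With (\ref{osc}), this gives
\begin{equation}\label{rough}
|h_\mu|\leq C\sqrt{1+|\mu|}
\end{equation}
at all points at distance more than $1$ from $\partial B_T$.

By (\ref{signs}) and (\ref{rough}), $\nabla u$ is bounded on each compact set independently of $T$. For large $T$ the truncation is inactive there, and the equation is uniformly elliptic with bounded right side. The interior $C^{1,\alpha}$ estimate for such equations in the plane (\cite{GT}, Theorem 12.4), followed by the Schauder estimate, bounds $\nabla u$ in $C^{1,\alpha}$. Along a sequence $T\to\infty$, the functions $u-u(0,0)$ therefore converge in $C^2_{\rm loc}$ to a solution of (\ref{pde}) on the whole plane. From now on $u=U+h$ denotes this solution. It is even in both variables and satisfies (\ref{signs}), (\ref{osc}) and (\ref{rough}). For bounded $\mu$, the $C^{1,\alpha}$ bounds on $\nabla u$ are uniform in $z$.

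We now apply (\ref{kru}) again, for large $|\mu_0|$, with $d=|\mu_0|/2$ and $l=|\mu_0|^{1/2}$. On this box $\rho_0\geq\delta|\mu_0|$ and $|\rho-\rho_0|\leq2\zeta+2|h_\mu|\leq C|\mu_0|^{1/2}$. By (\ref{fA}) and (\ref{osc}) we may take $A_0=|\mu_0|/C$, $F=C|\mu_0|^{-3/2}$ and $\omega=C|\mu_0|^{1/2}$. Together with (\ref{rough}) for bounded $\mu$, this gives
\begin{equation}\label{sharp}
|q(z,\mu)-U'(\mu)|\leq\frac{C}{\sqrt{1+|\mu|}}\qquad\mbox{on }\R^2 .
\end{equation}

\medskip\noindent{\it Step 5: the limits $z\to\pm\infty$.}
For any $C^2$ solution of (\ref{pde}), $\rho$ is locally Lipschitz, so $u\in W^{3,s}_{\rm loc}$ for all $s<\infty$ (\cite{GT}, Theorem 9.19). Differentiating (\ref{pde}) shows that $p$ and $q$ solve, almost everywhere, one and the same linear equation
\begin{equation}\label{lin}
f_{zz}+(1+\rho)f_{\mu\mu}+2(u_{\mu\mu}-1)\,{\bf e}\cdot\nabla f=0 .
\end{equation}
Here ${\bf e}=\nabla u/|\nabla u|$, and ${\bf e}=0$ where $\nabla u=0$. The coefficients are locally bounded, so the strong maximum principle holds for (\ref{lin}) (\cite{GT}, Theorem 9.6). So does Hopf's boundary lemma, by the usual barrier and \cite{GT}, Theorem 9.1.

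Let ${\cal F}$ be the set of all $C^2_{\rm loc}$ limits of $u(z+z_j,\mu)-u(z_j,0)$ with $z_j\to+\infty$. By the uniform bounds it is nonempty and compact, and it is invariant under translations in $z$ up to additive constants. Its elements solve (\ref{pde}), are even in $\mu$, and satisfy (\ref{sharp}) and $0\leq p\leq\zeta$. Let $m$ be the minimum of $p(0,0)$ over ${\cal F}$. We show that $m=\zeta$.

For $\epsilon>0$, minimize $p+\epsilon q$ over all elements of ${\cal F}$ and all points with $\mu\geq0$. The minimum is attained, because we can translate to $z=0$ and because $q\to\infty$ uniformly as $\mu\to\infty$. It is not attained at $\mu>0$: otherwise the solution $p+\epsilon q$ of (\ref{lin}) would be constant on the half-plane, although it is unbounded there. So it is attained at $\mu=0$, where $q=0$, and it equals $m$. Letting $\epsilon\to0$ and using evenness, we find $p\geq m$ on the whole plane for every element of ${\cal F}$.

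By the strong maximum principle, an element with $p(0,0)=m$ has $p\equiv m$. By (\ref{first}) its $q$ then depends only on $\mu$, and
$$q'=\frac{\rho}{1+\rho},\qquad\rho=2\sqrt{m^2+q^2},\qquad q(0)=0 .$$
This initial value problem has a Lipschitz right side. If $m=0$, its solution is $q\equiv0$, contrary to (\ref{sharp}). If $m>0$, then $\mu=q+\frac12\arcsinh(q/m)$, and comparison with (\ref{Udef}) gives $q-U'\to\frac12\ln(m/\zeta)$ as $\mu\to\infty$. So (\ref{sharp}) forces $m=\zeta$.

Every element of ${\cal F}$ now has $p\equiv\zeta$, and therefore equals $U-\zeta z$. By evenness in $z$,
\begin{equation}\label{limits}
(p,q)\to(\pm\zeta,\,U'(\mu))\qquad\mbox{as }z\to\pm\infty,
\end{equation}
locally uniformly in $\mu$. Equation (\ref{pde}) has smooth coefficients where $\nabla u\neq0$, so all derivatives converge as well.

\medskip\noindent{\it Step 6: the three-fold.}
By (\ref{signs}), (\ref{sharp}) and (\ref{limits}), $p$ is nonnegative and not identically zero on $z>0$, and so is $q$ on $\mu>0$. Hence $p>0$ for $z>0$ and $q>0$ for $\mu>0$. As $p$ is odd in $z$ and $q$ is odd in $\mu$, the origin is the only zero of $(p,q)$. There $p_\mu=q_z=0$, while Hopf's lemma gives $p_z>0$ and $q_\mu>0$. So the zero is nondegenerate.

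Define the closed set
\begin{equation}\label{Gamma}
\Gamma=\big\{(z,\mu,a,b)\in\Pi:\ ab=p(z,\mu),\ \ \tfrac12(a^2-b^2)=q(z,\mu)\big\}.
\end{equation}
Where $(a,b)\neq0$, the Jacobian of the two equations with respect to $(a,b)$ is invertible. At the single point with $a=b=0$, their Jacobian with respect to $(z,\mu)$ is invertible. So $\Gamma$ is a properly embedded surface, locally of class $C^{1,\alpha}$. Since $\frac12(a+ib)^2=q+ip$, it is a double cover of the $(z,\mu)$-plane with one branch point, and is itself a plane.

Let $S$ be the orbit of $\Gamma$. For a point of the orbit of $\Pi$, ${\rm Im}\,\sigma$ determines $y$ modulo $\pi$. The only identification is therefore $(a,b,y)\sim(-a,-b,y+\pi)$, which has no fixed points, and $S=(\Gamma\times S^1)/{\bf Z}_2$ is properly embedded. It is a plane bundle over a circle with orientation-preserving monodromy, which gives (i). Complex conjugation acts on it by $y\to-y$. By Step 1, $S$ is associative away from the circle $v=w=0$, and by continuity it is associative everywhere. A calibrated $C^1$ submanifold minimizes volume and is real analytic \cite{HL,Morrey}.

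Property (ii) is (\ref{limits}). For (iii), $|vw|=|p|\leq\zeta$ by (\ref{signs}). Equations (\ref{Udef}) and (\ref{sharp}) give
$$c=q-\mu=-\tfrac12\arcsinh(q/\zeta)+O\big((1+|\mu|)^{-1/2}\big).$$
Thus $\sigma$ is bounded where $q$ is, and $t=e^{2iy}\big(q+\sqrt{q^2+\zeta^2}\big)\big(1+O(|\mu|^{-1/2})\big)$ for large $|\mu|$. We compare this with
$$v^2=e^{2iy}\big(q+\sqrt{q^2+p^2}\big),\qquad w^2=e^{-2iy}\big(-q+\sqrt{q^2+p^2}\big).$$
Since $q/\mu\to1$, the limits $\mu\to\pm\infty$ give the two estimates in (iii). This completes the proof.

\section{Heat Kernels on the Exact Three-Fold}

We now wrap the $M2$-brane on $S$. Being properly embedded without boundary, $S$ is complete, so sections {\bf 2} and {\bf 3} apply and no boundary coefficients arise. For every $\zeta>0$ we obtain (a) the vanishing of the eta density, (b) an exact expression for $\Theta$ and its divergent part, and (c) the impossibility of removing that divergence by rescaling the operators.

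\medskip\noindent{\it (a) The eta density.}
Complex conjugation of $(v,w,\sigma)$ is an isometry of $X$ which preserves $S$, fixes $\Gamma$ pointwise and sends $\Phi$ to $-\Phi$. (A related involution of the approximate embedding was noticed in \cite{BKM}.) Every $x\in S$ lies on the orbit of a point of $\Gamma$. Conjugating by (\ref{U1}), we get an isometric involution $\iota$ with
$$\iota(S)=S,\qquad\iota(x)=x,\qquad\iota^*\Phi=-\Phi .$$
It reverses the sign of the cross product and of the Hodge star of $S$. By (\ref{blocks}), the unitary maps
$$\nu\mapsto\iota_*\nu,\qquad(f,\alpha)\mapsto(\iota^*f,-\iota^*\alpha)$$
anticommute with $D_N$ and $D_T$ respectively. They therefore anticommute with $De^{-\tau D^2}$ for $D=D_N$ and $D=D_T$. Because $\iota(x)=x$, the value of this kernel at $(x,x)$ is conjugate to its negative, and so is traceless. By (\ref{split}),
\begin{equation}\label{eta}
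{\cal E}(\tau,x)=0\qquad\mbox{for all }\tau>0,\ x\in S .
\end{equation}
In particular every eta-function Seeley-de Witt coefficient vanishes, in each block separately.

\medskip\noindent{\it (b) The zeta density.}
Equations (\ref{split}) and (\ref{squares}), with the uniqueness of the self-adjoint extensions, give for all $\tau$ and $x$
\begin{equation}\label{exact}
\tfrac12H(\cO_3^2)=H(\cO_2)+H(\Delta_0)+H(\Delta_1).
\end{equation}
So $\cO_2$ is cancelled completely by the two blocks $D_N$, and
\begin{equation}\label{Theta}
\Theta=3H(\Delta_0)-H(\Delta_1).
\end{equation}
This is the local form of the Ray-Singer combination found for closed three-folds in \cite{HM}.

In (\ref{bj}) the terms proportional to the rank cancel between $3H(\Delta_0)$ and $H(\Delta_1)$. For $\Delta_1$ one has $E=-{\rm Ric}$ and $\tr\Omega_{ij}\Omega_{ij}=-|{\rm Riem}|^2=R^2-4|{\rm Ric}|^2$. With (\ref{gauss}),
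\begin{equation}\label{Thetaexp}
\Theta\sim\frac1{(4\pi)^{3/2}}\Big[-\frac{|\II|^2}{\sqrt\tau}+\frac{\sqrt\tau}6\Big(\nabla^2R+\frac12R^2-|{\rm Ric}|^2\Big)+O(\tau^{3/2})\Big].
\end{equation}
There is no cubic and no logarithmic divergence. The linear divergence has a definite sign. By (ii), $\II$ is not identically zero, and it is real analytic, so this divergence is nonzero on a dense open subset of $S$. It cannot cancel on integration over any open region.

\medskip\noindent{\it (c) Rescaled operators.}
The operators of \cite{BKM} have leading symbol $\sqrt g\,g^{ij}$, and one may ask whether such a factor changes the conclusion. Let $\psi$ be any smooth positive function on $S$, and put
$$\hat\cO_1=\psi^{-4}\cO_1,\qquad\hat\cO_2=\psi^{-4}\cO_2,\qquad\hat\cO_3=\psi^{-2}\cO_3 .$$
In a chart, $\psi^{-4}=\sqrt g$ gives the symbol just mentioned. The relevant metric is now $\hat g=\psi^4g$, with scalar curvature $\hat R=\psi^{-5}(8\Delta_0+R)\psi$. For any endomorphism $V$, conformal covariance in three dimensions gives
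\begin{align*}
\psi^{-1}\big[\psi^{-4}(\nabla^*\nabla+V)\big]\psi&=(\nabla^*\nabla)_{\hat g}+\tfrac18\hat R+\psi^{-4}\big(V-\tfrac18R\big),\\
\psi^{-2}\,\hat\cO_3\,\psi^2&=(\cO_3)_{\hat g},
\end{align*}
where $(\cO_3)_{\hat g}$ is the Dirac operator of $\hat g$ with the same twisting connection. Conjugation does not change the traced coefficients. We put $V=0$ for $\cO_1$ and $V=-{\cal B}$ for $\cO_2$. For $\cO_3$ we use the Lichnerowicz formula, in which the twisting curvature term is traceless \cite{LM}. From (\ref{gauss}) and (\ref{bj}), the densities with respect to $\hat g$ are
\begin{equation}\label{b1}
b_1(\hat\cO_1)=\frac{\hat R}6+\frac{R}{2\psi^4},\qquad
b_1(\hat\cO_2)=\frac{\hat R}6-\frac{R}{2\psi^4},\qquad
b_1(\hat\cO_3^2)=-\frac{4\hat R}3 .
\end{equation}
The mismatch per component between $\hat\cO_1$ and $\hat\cO_3^2$, and the total linear divergence, are therefore
\begin{align}
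\tfrac14b_1(\hat\cO_1)-\tfrac1{16}b_1(\hat\cO_3^2)&=\psi^{-5}\big(\Delta_0+\tfrac14R\big)\psi,\label{mis1}\\
b_1(\hat\cO_1)+b_1(\hat\cO_2)-\tfrac12b_1(\hat\cO_3^2)&=8\psi^{-5}\big(\Delta_0+\tfrac18R\big)\psi .\label{mis2}
\end{align}

To show that neither can vanish identically, we use the relation between positive supersolutions and positive quadratic forms, as in \cite{FCS}. Suppose that $(\Delta_0+\gamma R)\psi\geq0$ on $S\cap\{z>Z\}$, for some $\gamma>0$ and some $Z$. For $f$ compactly supported in this region, integration by parts gives
\begin{equation}\label{form}
\int\big(|\nabla f|^2+\gamma Rf^2\big)=\int\psi^2\big|\nabla(f/\psi)\big|^2+\int\frac{f^2}\psi\,(\Delta_0+\gamma R)\psi\ \geq\ 0 .
\end{equation}

On the other hand, $\Sigma_+$ has the metric $(1+|v|^{-2}+\zeta^2|v|^{-4})|dv|^2$, whose curvature is negative. Let $f_1$ equal $1$ for $|\ln|v||\leq1$ and decrease linearly in $|\ln|v||$ to $0$ at $|\ln|v||=L$. The Dirichlet integral of a surface is conformally invariant, so $\int_{\Sigma_+}|\nabla f_1|^2=4\pi/(L-1)$. Hence we can fix $L$ so large that
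$$\int_{\Sigma_+}\big(|\nabla f_1|^2+\gamma Rf_1^2\big)=-\beta<0 .$$
Let $\chi$ be a bump function with $\int\chi^2=1$. On $\R\times\Sigma_+$, the left side of (\ref{form}) for $f=f_1\chi(z/L')$ equals $-\beta L'+O(1/L')$, which is negative for large $L'$. This $f$ has compact support. By (ii) it can be transplanted to $S\cap\{z>Z\}$, so far out that the integral stays negative. This contradicts (\ref{form}).

We conclude that {\it for every $\zeta>0$, every weight $\psi$ and every $Z$, each of (\ref{mis1}) and (\ref{mis2}) is strictly negative somewhere on $S\cap\{z>Z\}$.}

The conjecture $\ln\det\cO_3/\ln\det\cO_1=1/2$ of \cite{BKM} was inferred from an equality of the coefficients of $\cO_1$ and $\cO_3^2$. For the operators of section {\bf 2}, (\ref{mis1}) excludes this equality with any common weight, and (\ref{exact}) takes its place. The calculation in \cite{BKM} concerns different objects in two respects. Its three-fold is not associative, and its $\cO_1$ carries a $7\times7$ connection, whereas the $\R^4$ fluctuations in the action of \cite{HM} are world-volume scalars.

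\section{Conclusion}

We have constructed the associative three-fold of the $SU(2)$ MQCD domain wall for all $\zeta\neq0$ and all radii of the $M$-theory circle. It is a solid torus whose core is the circle $v=w=0$. The ansatz of \cite{Vol2,BKM} instead parametrizes the wall by the product of a line with a cylinder, which is a different topology. For the membrane instanton on the exact three-fold, the statements of \cite{BKM} about low-order coefficients up to ${\cal O}(\zeta^2)$ are replaced by the identities (\ref{eta}) and (\ref{exact}), valid for all $\zeta$ and all proper times. Supersymmetry cancels $\cO_2$, and it leaves a linear divergence that no common rescaling of the operators removes.

The construction also gives walls for $SU(n)$ with $n$ even. Divide $X$ by $\sigma\to\sigma+2\pi i/n$ and set $t=\zeta^{n/2}e^{-n\sigma}$. The image of $S$ is then an immersed associative three-fold joining the opposite vacua $vw=\pm\zeta$, $t=v^n$.

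Three questions are not settled here. Walls between adjacent vacua for $n>2$ do not come from the real slice $\Pi$, and lead to a system of equations. We have not proved that the $SU(2)$ wall is unique. Finally, we have not evaluated the finite part of (\ref{W}). That requires subtracting the contribution of the vacua, and hence a rate of convergence in (ii). By (\ref{Theta}), the quantity to be computed is a relative analytic torsion of the induced metric on $S$.

\end{document}
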